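\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumitem,tikz-cd,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\sK}{\mathsf K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
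\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spe}{sp}

\title{The unramified Gersten conjecture and Beilinson's conjecture in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Granting the motivic $t$-structure over the complex numbers, we show that Gersten's conjecture for unramified regular local rings is equivalent to Beilinson's conjecture that symbols generate the rational $K$-theory of every field of positive characteristic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Grothendieck--Serre conjecture on generically trivial torsors has a companion in algebraic $K$-theory, posed by Gersten \cite{Ger73}. We state the part of it that concerns generically trivial classes.

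\begin{conj}[Gersten]\label{conj:gersten}
For a regular local ring $R$ and every $n\ge0$,
\[
 K_n(R)\hookrightarrow K_n(\Frac R).
\]
\end{conj}

Both conjectures are theorems when $R$ contains a field. In mixed characteristic, Liu \cite{Liu26} has proved the Grothendieck--Serre conjecture for all unramified $R$. Conjecture~\ref{conj:gersten} is false for some ramified $R$ \cite{OAI26a,OAI26b}, and it is open for unramified $R$, even in dimension one. The open case is known to follow from a conjecture of Beilinson \cite[2.4.2.2]{Bei84}.

\begin{conj}[Beilinson]\label{conj:beilinson}
For a field $k$ of characteristic $p>0$ and every $n\ge0$,
\[
 K_n^M(k)_\QQ\xrightarrow{\ \sim\ }K_n(k)_\QQ .
\]
\end{conj}

Conjecture~\ref{conj:beilinson} looks much the stronger of the two. It is a vanishing statement for motivic cohomology, which one expects to deduce from the Tate conjecture and the equality of rational and numerical equivalence over finite fields \cite{Gei98}. The known proofs of Gersten injectivity and of the Grothendieck--Serre conjecture use nothing of this kind. We show that Conjecture~\ref{conj:beilinson} nevertheless cannot be avoided, as long as motives in characteristic \emph{zero} behave as expected. Precisely, we use the following conjecture (see \cite{Bei12}) on the category $\DM(\CC)$ of geometric motives with rational coefficients.

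\begin{conj}[The motivic $t$-structure]\label{conj:t}
The category $\DM(\CC)$ has a bounded $t$-structure for which the Betti realization is $t$-exact and conservative.
\end{conj}

\begin{theorem}\label{thm:main}
Assume Conjecture~\ref{conj:t}. For a prime $p$ and an integer $n\ge0$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $K_m(R)\to K_m(\Frac R)$ is injective for $m\le n$ whenever $R$ is an unramified regular local ring or a discrete valuation ring of mixed characteristic $(0,p)$.
\item The map $K_m(V)_\QQ\to K_m(\Frac V)_\QQ$ is injective for $m\le n$ whenever $V$ is the local ring of a smooth $\Zp$-scheme at a generic point of its special fibre.
\item The map $K_m^M(k)_\QQ\to K_m(k)_\QQ$ is bijective for $m\le n$ and every field $k$ of characteristic $p$.
\end{enumerate}
If these conditions hold, then $K_m(k)$ is torsion for $\trdeg(k/\FF_p)<m\le n$.
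\end{theorem}

The new implication is (b)$\Rightarrow$(c). We stress that it is conditional, and that we neither prove nor disprove the unramified case of Conjecture~\ref{conj:gersten}.

\begin{corollary}\label{cor:vanishing}
Assume Conjecture~\ref{conj:t}. Then Conjecture~\ref{conj:gersten} holds for all unramified regular local rings of mixed characteristic $(0,p)$ if and only if
\[
 H^j(Y,\QQ(i))=0\qquad\text{for all $j<i$ and all smooth $\FF_p$-schemes $Y$.}
\]
\end{corollary}

This vanishing contains the Beilinson--Soul\'e conjecture in characteristic $p$. It also contains Parshin's conjecture that $K_n(Y)_\QQ=0$ for smooth projective $Y$, in the weights $i<n$.

The first open degree is $n=3$. Here a much weaker hypothesis suffices, namely the rigidity conjecture for $K_3^{\mathrm{ind}}=\operatorname{coker}(K_3^M\to K_3)$ in characteristic zero (see \cite{Sus87}).

\begin{theorem}\label{thm:K3}
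Assume that $K_3^{\mathrm{ind}}(\overline\QQ)_\QQ\to K_3^{\mathrm{ind}}(\CC)_\QQ$ is surjective. Then $K_3(R)\to K_3(\Frac R)$ is injective for all unramified regular local rings $R$ of mixed characteristic $(0,p)$ if and only if $K_3^{\mathrm{ind}}(k)$ is torsion for all fields $k$ of characteristic $p$.
\end{theorem}

The next two results are unconditional. The first is one half of the proof of Theorem~\ref{thm:main}. It says that a familiar sufficient condition for Gersten injectivity is also necessary.

\begin{theorem}\label{thm:lifting}
Condition \textup{(b)} of Theorem~\ref{thm:main} holds if and only if $K_m(A)_\QQ\to K_m(k)_\QQ$ is surjective for all $m\le n$ and all Henselian local rings $A$ with residue field $k$ of characteristic $p$.
\end{theorem}

The second shows that no proof of Conjecture~\ref{conj:gersten} for discrete valuation rings can remain valid with coefficients in an arbitrary smooth projective $\Zp$-scheme.

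\begin{theorem}\label{thm:coefficients}
Let $p$ be a prime, let $h\in\ZZ[y]$ be a monic quadratic polynomial that is irreducible modulo $p$, and let $V$ be the unramified discrete valuation ring
\[
 V=\bigl(\ZZ[y,T]/(h(y)-pT)\bigr)_{(p)}.
\]
There is an abelian surface $X$ over $\Zp$ for which the kernel of $K_0(X_V)\to K_0(X_{\Frac V})$ contains an element of infinite order.
\end{theorem}

\subsection{History}\label{history}
The following is known about Conjecture~\ref{conj:gersten}.
\begin{enumerate}[label=(\roman*)]
\item For rings that contain a field, it is due to Quillen \cite{Qui73} and Panin \cite{Pan03}.
\item For discrete valuation rings, it was proved by Gersten \cite{Ger73} when the residue field is finite, by Sherman \cite{She82} when it is algebraic over $\FF_p$, and by Dennis--Stein \cite{DS75} for $n=2$. Gillet \cite{Gil86} and Geisser--Levine \cite{GeL00} proved the analogue with finite coefficients. A proof for all discrete valuation rings was announced in \cite{Moc07}, but the later literature treats this case as open.
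\item Gillet--Levine \cite{GiL87} and Skalit \cite{Ska17} reduced the exactness of the whole Gersten complex of an unramified regular local ring to the case of discrete valuation rings.
\item Geisser \cite{Gei04} deduced Gersten injectivity for motivic cohomology from Parshin's conjecture; see also \cite[\S5]{Ska17}. The implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:main} is a variant of these results, and we claim no novelty for it.
\item In the ramified case, Feld \cite{Fel26} found a counterexample with finite coefficients, and integral counterexamples for $n=5$ and $n=3$ are given in \cite{OAI26a,OAI26b}. Li \cite{Li26} proves the case $n=2$ for all regular local rings.
\item The closest precedent for Theorem~\ref{thm:coefficients} is the work of Asakura--Saito \cite{AS07}. They obtain vertical cycles of infinite order on surfaces in $\mathbb P^3$ over $p$-adic rings. Their method is Hodge-theoretic and needs an equation with algebraically independent coefficients.
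\end{enumerate}

\subsection{Outline of the proof}\label{outline}
Let $V$ be a discrete valuation ring with residue field $k$. Gersten injectivity for $V$ says that every $\alpha\in K_n(k)$ is the \emph{residue} of a class in $K_{n+1}(\Frac V)$. We first improve this to the statement that $\alpha$ is the \emph{reduction} of a class in characteristic zero, and then determine all such reductions.
\begin{enumerate}[label=(\arabic*)]
\item As in \cite{Liu26}, it pays to add a dimension. Let $A$ be a Henselian discrete valuation ring with fraction field $F$. Each closed disc in the affine line over $F$ gives a valuation on $F(y)$, and hence a residue map. We show in Lemma~\ref{lem:discs}, by induction on the degree, that the residues of one class along two discs differ by a class that lifts to $A$. Two discs that are exchanged by a Galois involution $\sigma$ descend to a \emph{single} discrete valuation ring. Gersten injectivity for this ring therefore forces $\alpha-\sigma\alpha$ to lift. Taking for $\sigma$ the exchange of the factors of a square $Z\times Z$ gives Theorem~\ref{thm:lifting}. This occupies Sections~\ref{sec:liftable} and~\ref{sec:discs}.
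\item A class of degree $j$ and weight $i$ on a smooth $\Zp$-scheme $\cU$ is a morphism $M(\cU)\to\QQ(i)[j]$. Over $\CC$, Conjecture~\ref{conj:t} makes it factor through the part of the motive in homological degrees $\le j$. We carry this factorization to characteristic $p$ by motivic nearby cycles. Frobenius acts there on $\QQ(i)$ by $q^i$, whereas on the intermediate motive it satisfies a polynomial whose roots divide $q^j$. The reduction of the class thus vanishes for $j<i$ (Proposition~\ref{prop:vanishing}). This use of Frobenius goes back to Soul\'e \cite{Sou84}, Geisser \cite{Gei98} and Kahn \cite{Kah03}. Here the polynomial is supplied by characteristic zero.
\end{enumerate}

\subsection{Notation and conventions}\label{notation}
We fix a prime $p$. A regular local ring $(R,\fm)$ of mixed characteristic $(0,p)$ is \emph{unramified} if $p\notin\fm^2$. A subscript $\QQ$ on an abelian group means tensor product with $\QQ$. The class of a unit $f$ in $K_1$ is $\{f\}$, a bar denotes reduction to the residue field, and $N$ denotes transfer along a finite morphism.

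We also fix a smooth quasi-projective $\Zp$-scheme $X$, and for a $\Zp$-algebra $A$ we put
\[
 K_n^X(A)=K_n(X_A),\qquad \sK_n(A)=K_n(X_A)_\QQ .
\]
Except in the proof of Theorem~\ref{thm:coefficients}, the reader may take $X=\Spec\Zp$.

We write $\DM(S)$ for the category of constructible rational motives over $S$ of \cite{CD19}. Over a perfect field this is Voevodsky's category of geometric motives with rational coefficients. Motives and realizations are covariant, and $t$-structures are indexed homologically.

\section{Preliminary results}\label{sec:prelim}

Let $V$ be a discrete valuation ring over $\Zp$, with fraction field $F$ and residue field $k$. Quillen's localization sequence \cite[\S7]{Qui73} reads
\[
 \cdots\to K^X_{n+1}(V)\to K^X_{n+1}(F)\xrightarrow{\ \partial_V\ }K^X_n(k)\xrightarrow{\ i_*\ }K^X_n(V)\to K^X_n(F)\to\cdots,
\]
and the groups in negative degrees are zero. We choose signs so that $\partial_V\{\varpi\}=1$ for a uniformizer $\varpi$.

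\begin{lemma}\label{lem:rules}
The following rules hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $b\in K^X_*(F)$ and $g\in K^X_*(V)$, we have $\partial_V(b\cdot g)=\partial_V(b)\cdot\bar g$. The map $\partial_V$ commutes with pullback along $X\to\Spec\Zp$.
\item Residues commute with restriction along an extension of discrete valuation rings of ramification index one.
\item If the integral closure $V'$ of $V$ in a finite extension $F'/F$ is finite over $V$, then
\[
 \partial_V\circ N_{F'/F}=\textstyle\sum_{\fm}N_{(V'/\fm)/k}\circ\partial_{V'_\fm},
\]
where $\fm$ runs over the maximal ideals of $V'$.
\item If moreover $V'$ is local, with residue field $k'$ and ramification index $e$, then $\overline{N_{V'/V}(g)}=e\,N_{k'/k}(\bar g)$ for $g\in K_*^X(V')$.
\item The group $K^X_{n+1}(F(y))$ is generated by $K^X_{n+1}(F)$ and the elements
\[
 N_{L(y)/F(y)}\bigl(\{y-x\}\cdot\gamma\bigr),\qquad L/F\text{ finite},\quad x\in L,\quad\gamma\in K_n^X(L).
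\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a), (b) and (c) express the compatibility of the localization sequence with products, flat pullback and finite pushforward; see \cite[\S7]{Qui73} and \cite[Chapter~V, \S6]{Wei13}. Part (d) follows from base change and additivity, since the $V'$-module $V'\otimes_Vk$ has length $e$.

For (e), homotopy invariance and localization show that a class with no residue at any closed point of $\mathbb A^1_F$ comes from $F$. Let $L=F(x)$ be the residue field of such a point. By (a) and (c), the displayed element has residue $\gamma$ at this point and residue zero at all the others.
\end{proof}

The next theorem reduces injectivity to dimension one. Gillet and Levine treat local rings of smooth schemes, and the general case follows by Popescu's theorem.

\begin{theorem}[\cite{GiL87}, \cite{Ska17}]\label{thm:GL}
For an unramified regular local ring $R$ of mixed characteristic $(0,p)$, the map $K_n(R)\to K_n(R_{(p)})$ is injective for every $n$.
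\end{theorem}

We pass between $K$-theory and motives as follows.

\begin{theorem}[{\cite[\S14.2]{CD19}, \cite{Sou85}}]\label{thm:weights}
Let $S$ be the spectrum of a field or of $\Zp$, and let $Y$ be a smooth $S$-scheme. There is a decomposition, compatible with pullback in $Y$ and in $S$,
\[
 K_n(Y)_\QQ=\bigoplus_{i\ge0}H^{2i-n}(Y,\QQ(i)),\qquad H^j(Y,\QQ(i))=\Hom_{\DM(S)}(M(Y),\QQ(i)[j]).
\]
For a field $k$, the summands of $K_n(k)_\QQ$ of weight $i>n$ vanish, and $K_n^M(k)_\QQ$ maps isomorphically onto the summand of weight $n$.
\end{theorem}

We also need Ayoub's motivic nearby cycles. Fix an isomorphism $\CC\simeq\CC_p$. A motive over a field is \emph{effective} if it lies in the thick subcategory generated by the motives of smooth varieties.

\begin{theorem}[\cite{Ayo15}, \cite{AGV22}]\label{thm:nearby}
There is an exact symmetric monoidal functor $\Psi\colon\DM(\CC)\to\DM(\Fbar)$ with the following properties.
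\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a morphism $\spe_M\colon M_{\Fbar}\to\Psi(M_\CC)$, natural in $M\in\DM(\Zp)$, which is invertible for $M=\QQ(i)[j]$.
\item The motive $\Psi M(Y)$ is effective for every smooth projective complex variety $Y$.
\end{enumerate}
\end{theorem}

We indicate how this formulation is read off from the references. Taking rigid generic fibres of smooth formal schemes defines a monoidal functor $\xi$ from motives over $\Fbar$ to rigid analytic motives over $\CC_p$. By \cite[\S\S3.3, 3.7, 3.8]{AGV22}, it identifies the latter with modules over the cohomological motive of $\mathbb G_{m,\Fbar}$. The unit section of $\mathbb G_m$ therefore gives a symmetric monoidal retraction of $\xi$, and $\Psi$ is its composite with analytification; see also \cite[\S11]{Sch24}. For a smooth affine $\Zp$-scheme $\cU$, the rigid generic fibre of the $p$-adic completion is open in $\cU_{\CC_p}^{\mathrm{an}}$. These inclusions induce $\spe$, which is monoidal and hence invertible on dualizable objects. Part (b) holds because effective rigid analytic motives over $\CC_p$ are compactly generated by the motives of varieties with good reduction \cite[\S2.5]{Ayo15}.

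Finally, we recall the Cayley--Hamilton theorem from the theory of finite-dimensional motives \cite{Kim05}.

\begin{lemma}\label{lem:CH}
Let $N$ be a dualizable object of a $\QQ$-linear idempotent complete symmetric monoidal category with $\End(\mathbf 1)=\QQ$, and suppose that $\bigwedge^{b+1}N=0$. Let $f\in\End(N)$. Let $\lambda_1,\dots,\lambda_b$ be elements of a field extension of $\QQ$ with $\tr(f^m)=\sum_s\lambda_s^m$ for all $m\ge1$. Then $P(t)=\prod_s(\lambda_s-t)$ lies in $\QQ[t]$, and $P(f)=0$.
\end{lemma}

\begin{proof}
By Newton's identities, the elementary symmetric functions $e_m$ of the $\lambda_s$ are rational. Let $\tau$ be a permutation of $\{0,\dots,b\}$ whose cycle through $0$ has length $r+1$. The partial trace of $\tau\circ(\mathrm{id}\otimes f^{\otimes b})$ over the factors $1,\dots,b$ is $f^r\prod_c\tr(f^{|c|})$, where $c$ runs over the other cycles of $\tau$. The signed sum of these partial traces is $b!\sum_r(-1)^re_{b-r}f^r=b!\,P(f)$. It vanishes because the antisymmetrizer of $N^{\otimes(b+1)}$ does.
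\end{proof}

\section{Lifting classes to characteristic zero}\label{sec:liftable}

This section isolates the notion that links the two halves of the proof, and records that it implies Gersten injectivity.

\begin{definition}\label{def:liftable}
Let $k$ be a field of characteristic $p$. A class $\alpha\in\sK_n(k)$ is \emph{liftable} if it lies in the image of $\sK_n(B)\to\sK_n(k)$ for some smooth $\Zp$-algebra $B$ and some homomorphism $B\to k$.
\end{definition}

Taking tensor products of the algebras $B$, we see that the liftable classes form a graded $\QQ$-subalgebra of $\sK_*(k)$. It contains $\{c\}$ for every $c\in k^\times$, and liftability is preserved by field extensions.

\begin{lemma}\label{lem:liftable}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A liftable class lies in the image of $\sK_n(A)$ for every Henselian local ring $A$ with residue field $k$.
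\item If $A$ is a discrete valuation ring of characteristic zero with residue field $k$, then the image of $\sK_n(A)\to\sK_n(k)$ consists of liftable classes.
\item If $l/k$ is finite, then $N_{l/k}$ preserves liftable classes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a homomorphism $B\to k$ lifts to $A$ by Hensel's lemma.

For (b), we may assume that $A$ is complete. It is then finite over a Cohen ring $C$ with the same residue field. By Lemma~\ref{lem:rules}~(d), and since the coefficients are rational, $\sK_n(A)$ and $\sK_n(C)$ have the same image in $\sK_n(k)$. The ring $C$ is a filtered colimit of smooth $\Zp$-algebras by N\'eron--Popescu desingularization, and $\sK_n$ commutes with filtered colimits.

For (c), choose a finite extension of complete discrete valuation rings of characteristic zero with residue extension $l/k$. Now combine (a), (b) and Lemma~\ref{lem:rules}~(d).
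\end{proof}

\begin{lemma}\label{lem:lift-gersten}
Let $V$ be a discrete valuation ring with residue field $k$ and Henselization $V^h$. If $K_n(V^h)\to K_n(k)$ is surjective, then $K_n(V)\to K_n(\Frac V)$ is injective. The same holds with rational coefficients.
\end{lemma}

\begin{proof}
Put $F=\Frac V$. We must show that every $\alpha\in K_n(k)$ is a residue. By a limit argument, $\alpha$ is the reduction of some $x\in K_n(V'_\fm)$, where $V'$ is the integral closure of $V$ in a finite separable extension $F'/F$ and $\fm\subset V'$ is a maximal ideal with residue field $k$. Choose $f\in V'$ that is a uniformizer at $\fm$ and is congruent to $1$ modulo the other maximal ideals. By Lemma~\ref{lem:rules}~(a) and graded commutativity, $\{f\}\cdot x$ has residue $\alpha$ at $\fm$ and residue zero at the other maximal ideals. By Lemma~\ref{lem:rules}~(c), its transfer to $F$ has residue $\alpha$.
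\end{proof}

\begin{proposition}\label{prop:easy}
Let $V$ be a discrete valuation ring whose residue field $k$ has characteristic $p$. If $K_n^M(k)_\QQ\to K_n(k)_\QQ$ is surjective, then $K_n(V)\to K_n(\Frac V)$ is injective.
\end{proposition}

\begin{proof}
Let $\alpha\in K_n(k)$. The cokernel of $K_n^M(k)\to K_n(k)$ is torsion by assumption, and it is uniquely $p$-divisible by \cite[Theorem~8.1]{GeL00}. Hence $r\alpha$ is a sum of symbols for some $r$ prime to $p$, and in particular it lifts to $V^h$. The image of $\alpha$ in the relative group $K_{n-1}(V^h,\fm)$ is therefore killed by $r$. By rigidity \cite{Gab92}, we have $K_*(V^h;\ZZ/r)\simeq K_*(k;\ZZ/r)$, so this relative group is uniquely $r$-divisible. Thus $\alpha$ lifts to $V^h$, and Lemma~\ref{lem:lift-gersten} applies.
\end{proof}

\section{Residues along two conjugate discs}\label{sec:discs}

The aim of this section is Proposition~\ref{prop:square}, a converse to Lemma~\ref{lem:lift-gersten}. We argue by induction on the degree, under the hypothesis
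\begin{equation}\label{eq:hyp}
 \text{every class in $\sK_{n-1}(l)$ is liftable, for every field $l$ of characteristic $p$.}\tag{$\mathrm L_{n-1}$}
\end{equation}
For $n=0$ this holds trivially.

Let $A$ be a Henselian discrete valuation ring with uniformizer $p$, fraction field $F$ and residue field $k$. For $\rho\in A$, the closed disc of radius $|p|$ around $\rho$ corresponds to the discrete valuation ring
\[
 W_\rho=A\bigl[\tfrac{y-\rho}{p}\bigr]_{(p)}\subset F(y).
\]
Its residue field is $k(t)$, where $t$ is the class of $(y-\rho)/p$. Let $\partial_\infty$ be the residue at $t=\infty$, and put
\[
 s\colon\sK_n(k(t))\to\sK_n(k),\quad s(\theta)=\partial_\infty(\{t^{-1}\}\cdot\theta),\qquad\text{and}\qquad \delta_\rho=s\circ\partial_{W_\rho}.
\]
By Lemma~\ref{lem:rules}~(a), the map $s$ is a retraction of $\sK_n(k)\to\sK_n(k(t))$.

\begin{lemma}\label{lem:discs}
Assume \eqref{eq:hyp}. For $\rho,\rho'\in A$ and $\beta\in\sK_{n+1}(F(y))$, the class $\delta_\rho(\beta)-\delta_{\rho'}(\beta)$ is liftable.
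\end{lemma}

\begin{proof}
If $\beta$ comes from $\sK_{n+1}(F)$, then $\delta_\rho(\beta)=\partial_A(\beta)$ does not depend on $\rho$, by Lemma~\ref{lem:rules}~(b). By Lemma~\ref{lem:rules}~(e), it now suffices to prove that $\delta_\rho(\beta)$ is liftable for every $\rho$ when
\[
 \beta=N_{L(y)/F(y)}(\{y-x\}\cdot\gamma),\qquad x\in L,\quad \gamma\in\sK_n(L).
\]

Let $B$ be the valuation ring of $L$, with uniformizer $\varpi$ and residue field $l$. It is finite over $A$, since $F$ has characteristic zero. The integral closure of $W_\rho$ in $L(y)$ is the discrete valuation ring $W'=W_\rho\otimes_AB$, with uniformizer $\varpi$ and residue field $l(t)$. Applying Lemma~\ref{lem:rules}~(c) to $W_\rho$ and to the place $t=\infty$, and using the projection formula, we get
\[
 \delta_\rho(\beta)=N_{l/k}\bigl(s\,\partial_{W'}(\{y-x\}\cdot\gamma)\bigr).
\]

By \eqref{eq:hyp} and Lemma~\ref{lem:liftable}~(a), the residue $\partial_B\gamma$ is the reduction of some $\gamma_1\in\sK_{n-1}(B)$. The class $\gamma-\{\varpi\}\cdot\gamma_1$ has residue zero, so it comes from some $\gamma_0\in\sK_n(B)$. Let $w$ be the valuation of $y-x$ in $W'$, and let $u\in l(t)^\times$ be the tame symbol of $y-x$ and $\varpi$. Then Lemma~\ref{lem:rules}~(a) gives
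\[
 \partial_{W'}(\{y-x\}\cdot\gamma)=w\,\bar\gamma_0+\{u\}\cdot\bar\gamma_1 .
\]
The image of this class under $s$ is $w\,\bar\gamma_0+\{c\}\cdot\bar\gamma_1$, where $c\in l^\times$ is the tame symbol of $t^{-1}$ and $u$ at infinity. This is liftable by Lemma~\ref{lem:liftable}~(b), and so is its transfer to $k$ by Lemma~\ref{lem:liftable}~(c).
\end{proof}

We now combine two discs into one valuation. Let $A_0$ be a discrete valuation ring with uniformizer $p$, fraction field $F_0$ and residue field $k_0$. Let $k'/k_0$ be a quadratic Galois extension with nontrivial automorphism $\sigma$. Choose a monic quadratic $h\in A_0[y]$ with $k'=k_0[y]/(\bar h)$, and put
\[
 V_h=\bigl(A_0[y,T]/(h(y)-pT)\bigr)_{(p)}.
\]
The relative curve $h(y)=pT$ is an arithmetic form of Danielewski's surface. It is smooth over $A_0$, with generic fibre $\Spec F_0[y]$ and special fibre $\Spec k'[T]$. Thus $V_h$ is a discrete valuation ring with uniformizer $p$, fraction field $F_0(y)$ and residue field $k'(T)$.

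\begin{proposition}\label{prop:double}
Assume \eqref{eq:hyp}. If $\alpha\in\sK_n(k')$ is killed by the composite
\[
 \sK_n(k')\to\sK_n(k'(T))\xrightarrow{\ i_*\ }\sK_n(V_h),
\]
then $\alpha-\sigma\alpha$ is liftable.
\end{proposition}

\begin{proof}
By localization, $\alpha_{k'(T)}=\partial_{V_h}\beta$ for some $\beta\in\sK_{n+1}(F_0(y))$. Let $A$ be the Henselization of the discrete valuation ring $A_0[z]/(h(z))$. It has uniformizer $p$ and residue field $k'$. Over $A$ we have $h(y)=(y-\rho_0)(y-\rho_1)$, where $\rho_0$ is the class of $z$ and $\bar\rho_1=\sigma\bar\rho_0\ne\bar\rho_0$. Put $F=\Frac A$.

For $\epsilon\in\{0,1\}$, both $y$ and
\[
 T=\tfrac{y-\rho_\epsilon}{p}\cdot(y-\rho_{1-\epsilon})
\]
lie in $W_{\rho_\epsilon}\subset F(y)$. They reduce to $\bar\rho_\epsilon$ and to $(\bar\rho_\epsilon-\bar\rho_{1-\epsilon})\,t$, respectively. Hence $W_{\rho_\epsilon}$ dominates $V_h$ with ramification index one, and the residue extension $k'(T)\to k'(t)$ restricts to $\sigma^\epsilon$ on $k'$. By Lemma~\ref{lem:rules}~(b),
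\[
 \delta_{\rho_0}(\beta_{F(y)})=\alpha,\qquad\delta_{\rho_1}(\beta_{F(y)})=\sigma\alpha .
\]
Lemma~\ref{lem:discs} finishes the proof.
\end{proof}

To reach a class that carries no involution, we take the square of a variety on which it is defined.

\begin{proposition}\label{prop:square}
Let $X=\Spec\Zp$, and assume condition \textup{(b)} of Theorem~\ref{thm:main}. Then every class in $K_m(k)_\QQ$ is liftable, for all $m\le n$ and all fields $k$ of characteristic $p$.
\end{proposition}

\begin{proof}
The case $m=0$ is clear. Let $1\le m\le n$, assume the result in degree $m-1$, and let $\alpha\in K_m(k)_\QQ$. We may assume that $k$ is finitely generated. Since $K_m$ of a finite field is finite \cite{Qui72}, we may also assume that $k$ is infinite. Let $\FF_q$ be its field of constants. Then $\alpha$ extends to a smooth, geometrically integral $\FF_q$-variety $Z$ of positive dimension with function field $k$.

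Let $k'$ be the function field of $Z\times_{\FF_q}Z$, let $\sigma$ be the involution that exchanges the factors, and let $k_0$ be its fixed field. The two pullbacks $\alpha_1,\alpha_2\in K_m(k')_\QQ$ of $\alpha$ satisfy $\sigma\alpha_1=\alpha_2$. The field $k_0$ is a finite separable extension of some $\FF_p(t_1,\dots,t_d)$. Lifting the minimal polynomial of a primitive element, we find a discrete valuation ring $A_0$ with uniformizer $p$ and residue field $k_0$ that is essentially smooth over $\Zp$. The ring $V_h$ attached to $k'/k_0$ is then as in condition (b), so $i_*\colon K_m(k'(T))_\QQ\to K_m(V_h)_\QQ$ is zero. By Proposition~\ref{prop:double}, the class $\alpha_1-\alpha_2$ is liftable.

By spreading out, there are a dense open $\Omega\subset Z\times_{\FF_q}Z$ and a morphism from $\Omega$ to a smooth affine $\Zp$-scheme such that $(\alpha_1-\alpha_2)|_\Omega$ is a pullback along it. Choose a closed point $z\in Z$ for which $Z\times z$ meets $\Omega$. The function field $l$ of $Z\times z$ is finite over $k$. The restriction of $\alpha_2$ to $l$ comes from the finite field $\FF_q(z)$, so it vanishes. Hence $\alpha_l$ is liftable, and so is $N_{l/k}(\alpha_l)=[l:k]\,\alpha$ by Lemma~\ref{lem:liftable}~(c).
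\end{proof}

\section{Frobenius on nearby cycles}\label{sec:frobenius}

In this section $X=\Spec\Zp$. We show that, under Conjecture~\ref{conj:t}, the only liftable classes are the linear combinations of symbols.

\subsection{The level of a motive}\label{level}
The $q$-power Frobenius of smooth $\FF_q$-schemes commutes with finite correspondences and with products, and it acts on $\QQ(1)$ by $q$. It therefore defines a monoidal endomorphism $\Phi$ of the identity functor of $\DM(\FF_q)$, compatible with shifts. As this category is rigid, $\Phi_N$ is invertible and $\Phi_{N^\vee}$ is its inverse transpose. Base change to $\FF_{q^m}$ replaces $\Phi$ by $\Phi^m$. Moreover, $\DM(\Fbar)$ is the filtered colimit of the categories $\DM(\FF_q)$, by continuity \cite[\S14.3]{CD19}.

Fix a prime $\ell\ne p$. Let $r_\ell$ be the $\ell$-adic realization \cite{Ayo14}, a symmetric monoidal functor from $\DM(\Fbar)$ to graded $\QQ_\ell$-vector spaces that sends $M(Y)$ to the $\ell$-adic homology of $Y$. Given $N\in\DM(\Fbar)$, choose a model over some $\FF_q$. We say that $N$ has \emph{level $\le a$} if $q^a/\lambda$ is an algebraic integer for every eigenvalue $\lambda$ of $\Phi$ on $r_\ell N$. This does not depend on the model, since two models become isomorphic over a larger finite field.

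\begin{lemma}\label{lem:level}
If $Y$ is a smooth projective complex variety of dimension $\le d$, then $\Psi(M(Y)(c))$ has level $\le d+c$.
\end{lemma}

\begin{proof}
We have $\Psi\QQ(1)\simeq\QQ(1)$ by Theorem~\ref{thm:nearby}~(a). We may thus assume that $c=0$ and that $Y$ is connected of dimension $d$. By de Jong's alterations, the effective motives over $\Fbar$ form the thick subcategory generated by the motives of smooth projective varieties. Their Frobenius eigenvalues are therefore algebraic integers, by the Weil conjectures. By Theorem~\ref{thm:nearby}~(b), this applies to $N=\Psi M(Y)$. Poincar\'e duality and the monoidality of $\Psi$ give $N\simeq N^\vee(d)[2d]$. For large $q$, the set of eigenvalues is thus stable under $\lambda\mapsto q^d/\lambda$.
\end{proof}

For the rest of this section we assume Conjecture~\ref{conj:t}. Let $\cA$ be the heart of the $t$-structure. It consists of the motives whose Betti realization lies in degree zero, so it is stable under Tate twists and contains every $\QQ(i)$. For a smooth complex variety $U$, let $H_a(U)\in\cA$ be the $a$-th homology object of $M(U)$. Let $\cA_a\subset\cA$ consist of the objects $H$ for which $\Psi H$ has level $\le a$.

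\begin{lemma}\label{lem:heart}
The subcategories $\cA_a$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cA_a$ is stable under subobjects, quotients and extensions.
\item $H_a(U)\in\cA_a$ for every smooth quasi-projective complex variety $U$.
\item If $H\in\cA_a$ and $i>a$, then $\Hom_{\DM(\Fbar)}(\Psi H,\QQ(i)[m])=0$ for all $m\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\in\cA$, and let $b$ be the dimension of its Betti realization. Then $\tr(\mathrm{id}_H)=b$, and $\bigwedge^{b+1}H=0$ by conservativity. Both equations pass to $\Psi H$ and to $r_\ell\Psi H$. A graded vector space with a vanishing exterior power has no odd part. Hence $r_\ell\Psi H$ lies in even degrees and has total dimension $b$.

(a) A short exact sequence in $\cA$ gives a distinguished triangle in $\DM(\Fbar)$, and hence a long exact sequence of realizations. Its connecting maps vanish by parity. So $r_\ell\Psi$ is exact on $\cA$. For large $q$ the maps involved commute with $\Phi$, and the claim follows.

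(b) First let $Y$ be smooth and projective. The hard Lefschetz theorem holds for the objects $H_e(Y)$, as one checks on Betti realizations. Deligne's criterion \cite{Del94} then gives $M(Y)\simeq\bigoplus_eH_e(Y)[e]$; see also \cite{Bei12}. By Lemma~\ref{lem:level}, it follows that $H_e(Y)(c)\in\cA_{\dim Y+c}$. By the weak Lefschetz theorem, there is a smooth projective $Y'\subset Y$ of dimension $\le e$ for which $H_e(Y')\to H_e(Y)$ is surjective on Betti realizations, and hence in $\cA$. Using (a), we obtain
\[
 H_e(Y)(c)\in\cA_{e+c}.
\]
Now write $U=Y\setminus\bigcup_sD_s$, where $Y$ is smooth projective and the $D_s$ form a simple normal crossings divisor. For a set $I$ of indices, put $D_I=\bigcap_{s\in I}D_s$. The Gysin triangles present $M(U)$ as an iterated extension of the motives $M(D_I)(c)[c]$ with $c=|I|\ge0$. Thus $H_a(U)$ is an iterated extension of subquotients of the objects $H_{a-c}(D_I)(c)$, all of which lie in $\cA_a$.

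(c) Let $g\colon\Psi H\to\QQ(i)[m]$ be a morphism. Choose $q$ so large that $\Psi H$, the morphism $g$ and the equation $\bigwedge^{b+1}\Psi H=0$ descend to $\FF_q$. Let $P$ be the characteristic polynomial of $\Phi$ on $r_\ell\Psi H$. As this space is even, the categorical traces of the powers of $\Phi$ are the power sums of the $b$ roots of $P$. By Lemma~\ref{lem:CH}, the polynomial $P$ has rational coefficients and $P(\Phi_{\Psi H})=0$. Naturality of $\Phi$ gives $g\circ\Phi_{\Psi H}=q^ig$, and so
\[
 P(q^i)\,g=g\circ P(\Phi_{\Psi H})=0 .
\]
Since $q^{a-i}$ is not an algebraic integer, $q^i$ is not a root of $P$. Hence $g=0$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Assume Conjecture~\ref{conj:t}. Let $\cU$ be a smooth affine $\Zp$-scheme of relative dimension $\le d$. If $i>\min(j,d)$, then the restriction map
\[
 H^j(\cU,\QQ(i))\to H^j(\cU_{\FF_p},\QQ(i))
\]
is zero.
\end{proposition}

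\begin{proof}
Let $x\colon M(\cU)\to\QQ(i)[j]$ be a class, and put $U=\cU_\CC$. By a transfer argument, it suffices to show that $x_{\Fbar}=0$. Theorem~\ref{thm:nearby}~(a) provides a commutative square
\[
\begin{tikzcd}[column sep=large]
 M(\cU_{\Fbar}) \arrow[r,"x_{\Fbar}"] \arrow[d,"\spe"'] & \QQ(i)[j] \arrow[d,"\sim"] \\
 \Psi M(U) \arrow[r,"\Psi(x_\CC)"] & \Psi(\QQ(i)[j]),
\end{tikzcd}
\]
so it is enough to show that $\Psi(x_\CC)=0$.

Since $\QQ(i)\in\cA$, the morphism $x_\CC$ factors through the truncation $\tau_{\le j}M(U)$. The objects $H_a(U)$ vanish for $a<0$. They also vanish for $a>d$, because $U$ is affine. Thus $\tau_{\le j}M(U)$ is an iterated extension of the motives $H_a(U)[a]$ with $0\le a\le\min(j,d)<i$. By Lemma~\ref{lem:heart}~(b) and (c), every morphism from $\Psi(\tau_{\le j}M(U))$ to $\QQ(i)[j]$ is zero.
\end{proof}

\begin{corollary}\label{cor:symbols}
Assume Conjecture~\ref{conj:t}, and let $k$ be a field of characteristic $p$. The liftable classes in $K_n(k)_\QQ$ are exactly those in $K_n^M(k)_\QQ$. The latter group vanishes for $n>\trdeg(k/\FF_p)$.
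\end{corollary}

\begin{proof}
Symbols are liftable. Conversely, let $\alpha$ be the pullback of a class $x\in K_n(\cU)_\QQ$, where $\cU$ is smooth and affine over $\Zp$. The component of $x$ of weight $i<n$ has degree $j=2i-n<i$, so it vanishes on $\cU_{\FF_p}$ by Proposition~\ref{prop:vanishing}. By Theorem~\ref{thm:weights}, we get $\alpha\in K_n^M(k)_\QQ$.

For the last claim, we may assume that $k$ is finitely generated of transcendence degree $d<n$. As in the proof of Proposition~\ref{prop:square}, it is the function field of the special fibre of a smooth affine $\Zp$-scheme $\cU$ of relative dimension $d$. After shrinking $\cU$, a given symbol comes from $H^n(\cU,\QQ(n))$. It vanishes by Proposition~\ref{prop:vanishing}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We take $X=\Spec\Zp$ in all but the last proof.

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
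Condition (b) implies the surjectivity by Proposition~\ref{prop:square} and Lemma~\ref{lem:liftable}~(a). The converse is Lemma~\ref{lem:lift-gersten}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). Assume (b), and let $m\le n$. By Proposition~\ref{prop:square}, every class in $K_m(k)_\QQ$ is liftable. By Corollary~\ref{cor:symbols}, we get $K_m(k)_\QQ=K_m^M(k)_\QQ$, and this group vanishes for $m>\trdeg(k/\FF_p)$. This proves (c) and the last assertion. Finally, (c) gives (a) for discrete valuation rings by Proposition~\ref{prop:easy}, and then for unramified regular local rings by Theorem~\ref{thm:GL}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vanishing}]
By Theorem~\ref{thm:weights}, condition (c) of Theorem~\ref{thm:main} holds for all $n$ if and only if $H^j(k,\QQ(i))=0$ for all $j<i$ and all fields $k$ of characteristic $p$. Every such field is a filtered colimit of smooth $\FF_p$-algebras, so the vanishing for smooth schemes implies the vanishing for fields. Conversely, the coniveau spectral sequence computes $H^j(Y,\QQ(i))$ from the groups $H^{j-2c}(k(y),\QQ(i-c))$, where $y\in Y$ has codimension $c$. If $j<i$, then $j-2c<i-c$.
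\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
The ``if'' part follows from Proposition~\ref{prop:easy} and Theorem~\ref{thm:GL}. For the converse, note that Gersten injectivity for discrete valuation rings holds in degrees $\le2$, by Matsumoto's theorem and Proposition~\ref{prop:easy}. So condition (b) of Theorem~\ref{thm:main} holds for $n=3$. We use below that a field extension induces an injection on rational $K$-groups, and hence, by Theorem~\ref{thm:weights}, on $K_3^{\mathrm{ind}}(-)_\QQ$.

Let $\alpha\in K_3(k)_\QQ$, where we may take $k$ finitely generated. Choose a countable Henselian discrete valuation ring $A$ of characteristic zero with residue field $k$, and embed $F=\Frac A$ into $\CC$. By Theorem~\ref{thm:lifting}, the class $\alpha$ is the reduction of some $x\in K_3(A)_\QQ$. By the rigidity hypothesis, there are a finite extension $L/F$, a number field $E\subset L$ and a class $c\in K_3(E)_\QQ$ such that
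\[
 x_L-c_L\in K_3^M(L)_\QQ .
\]
Let $B$ be the valuation ring of $L$, with uniformizer $\varpi$ and residue field $l$. Consider the specialization map $\theta\mapsto\partial_B(\{\varpi\}\cdot\theta)$ from $K_3(L)_\QQ$ to $K_3(l)_\QQ$. It preserves the subspaces spanned by symbols and sends $x_L$ to $\alpha_l$. The discrete valuation ring $B\cap E$ has a finite residue field, whose $K_2$ and $K_3$ are torsion. Hence $c$ extends to $B\cap E$, and $c_L$ specializes to zero. Therefore $\alpha$ vanishes in $K_3^{\mathrm{ind}}(l)_\QQ$, and so in $K_3^{\mathrm{ind}}(k)_\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
By Deuring's theory, there is an elliptic curve over $\FF_p$ whose Frobenius $\pi$ satisfies $\pi^2=-p$. The integral lifts of a Weierstrass equation for it have infinitely many $j$-invariants, while only finitely many rational $j$-invariants have complex multiplication. We may thus lift it to an elliptic curve $E$ over $\Zp$ with $\End(E_{\overline\QQ})=\ZZ$. Put $X=E\times E$. The ring $V$ is the ring $V_h$ of Section~\ref{sec:discs} for $A_0=\Zp$ and $k'=\FF_{p^2}$.

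The ring $\End(E_{k'})$ is an order in a quaternion algebra, and $\sigma$ acts on it as conjugation by $\pi$. Choose $0\ne\varphi\in\End(E_{k'})$ with $\pi\varphi=-\varphi\pi$, so that $\sigma\varphi=-\varphi$. Let $\mathcal P$ be the normalized Poincar\'e bundle on $E\times E$, and let $\cL=(\varphi\times\mathrm{id})^*\mathcal P$ on $X_{k'}$. Then $\sigma\cL\simeq\cL^{-1}$.

The class $z=i_*[\cL_{k'(T)}]\in K_0(X_V)$ is supported on the special fibre, so it vanishes over $\Frac V$. Suppose that $z$ is torsion. Proposition~\ref{prop:double} with $n=0$ shows that $[\cL]-[\cL^{-1}]$ is liftable. By Lemma~\ref{lem:liftable}~(a), a positive multiple $m([\cL]-[\cL^{-1}])$ comes from $K_0(X_A)$, where $A$ is the ring of Witt vectors of $k'$. Taking determinants, we obtain a line bundle $\mathcal M$ on $X_A$ that lifts $\cL^{2m}$. The formula
\[
 a\longmapsto\bigl[\mathcal M|_{a\times E}\otimes\mathcal M^{-1}|_{0\times E}\bigr]
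\]
defines a homomorphism $E_A\to\operatorname{Pic}^0_{E_A/A}\simeq E_A$ that lifts $2m\varphi$. This is impossible, because $\End(E_A)=\ZZ$ and $2m\varphi$ does not commute with $\pi$. Hence $z$ has infinite order.
\end{proof}

\begin{thebibliography}{OAI26b}

\bibitem[AS07]{AS07} M. Asakura and S. Saito, \emph{Surfaces over a $p$-adic field with infinite torsion in the Chow group of $0$-cycles}, Algebra Number Theory \textbf{1} (2007), 163--181.

\bibitem[Ayo14]{Ayo14} J. Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 1--145.

\bibitem[Ayo15]{Ayo15} J. Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. \textbf{140--141} (2015).

\bibitem[AGV22]{AGV22} J. Ayoub, M. Gallauer and A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022), e61.

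\bibitem[Bei84]{Bei84} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, Current problems in mathematics, vol.~24, VINITI, Moscow, 1984, 181--238.

\bibitem[Bei12]{Bei12} A. Beilinson, \emph{Remarks on Grothendieck's standard conjectures}, Regulators, Contemp. Math. \textbf{571} (2012), 25--32.

\bibitem[CD19]{CD19} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[Del94]{Del94} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Motives, Proc. Sympos. Pure Math. \textbf{55}, Part~1 (1994), 115--128.

\bibitem[DS75]{DS75} R. K. Dennis and M. R. Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. \textbf{18} (1975), 182--238.

\bibitem[Fel26]{Fel26} N. Feld, \emph{Finite-coefficient Gersten injectivity fails in ramified mixed characteristic}, arXiv:2608.05005.

\bibitem[Gab92]{Gab92} O. Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. \textbf{126} (1992), 59--70.

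\bibitem[Gei98]{Gei98} T. Geisser, \emph{Tate's conjecture, algebraic cycles and rational $K$-theory in characteristic $p$}, $K$-Theory \textbf{13} (1998), 109--122.

\bibitem[Gei04]{Gei04} T. Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. \textbf{248} (2004), 773--794.

\bibitem[GeL00]{GeL00} T. Geisser and M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000), 459--493.

\bibitem[Ger73]{Ger73} S. M. Gersten, \emph{Some exact sequences in the higher $K$-theory of rings}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 211--243.

\bibitem[Gil86]{Gil86} H. Gillet, \emph{Gersten's conjecture for the $K$-theory with torsion coefficients of a discrete valuation ring}, J. Algebra \textbf{103} (1986), 377--380.

\bibitem[GiL87]{GiL87} H. Gillet and M. Levine, \emph{The relative form of Gersten's conjecture over a discrete valuation ring: the smooth case}, J. Pure Appl. Algebra \textbf{46} (1987), 59--71.

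\bibitem[Kah03]{Kah03} B. Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{36} (2003), 977--1002.

\bibitem[Kim05]{Kim05} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

\bibitem[Li26]{Li26} Y. Li, \emph{Quillen's local parameter conjecture in dimension four}, arXiv:2610.13469.

\bibitem[Liu26]{Liu26} F. Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem[Moc07]{Moc07} S. Mochizuki, \emph{Gersten's conjecture for commutative discrete valuation rings}, arXiv:math/0702315.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{An integral counterexample to Gersten's conjecture}, preprint (2026), github.com/openai/math.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{An integral degree-three Gersten counterexample}, preprint (2026), github.com/openai/math.

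\bibitem[Pan03]{Pan03} I. Panin, \emph{The equicharacteristic case of the Gersten conjecture}, Proc. Steklov Inst. Math. \textbf{241} (2003), 154--163.

\bibitem[Qui72]{Qui72} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972), 552--586.

\bibitem[Qui73]{Qui73} D. Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Sch24]{Sch24} P. Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

\bibitem[She82]{She82} C. Sherman, \emph{Group representations and algebraic $K$-theory}, Lecture Notes in Math. \textbf{966}, Springer, 1982, 208--243.

\bibitem[Ska17]{Ska17} C. Skalit, \emph{Regular morphisms and Gersten's conjecture}, arXiv:1710.00303.

\bibitem[Sou84]{Sou84} C. Soul\'e, \emph{Groupes de Chow et $K$-th\'eorie de vari\'et\'es sur un corps fini}, Math. Ann. \textbf{268} (1984), 317--345.

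\bibitem[Sou85]{Sou85} C. Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. \textbf{37} (1985), 488--550.

\bibitem[Sus87]{Sus87} A. Suslin, \emph{Algebraic $K$-theory of fields}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 222--244.

\bibitem[Wei13]{Wei13} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
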